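\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{exam}[theo]{Example}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\renewcommand{\k}{\mathbf k}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\tp}{top}
\def\G{\Gamma}
\def\P{\mathcal P}
\def\Q{\mathcal Q}
\def\hz{\hat 0}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{Torus graphs and piecewise polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maeda, Masuda and Panov identified the \emph{equivariant
cohomology} of a \emph{torus graph} with the \emph{face ring} of
its poset of faces. We give a short proof of their theorem
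directly from the definitions. In coordinates indexed by the
facets, the congruences defining equivariant cohomology say only
that the coefficient of each monomial is constant along a face,
and the theorem follows by matching two bases. By a similar
comparison of coefficients we reprove the theorem that a
\emph{simplicial poset} is \emph{Cohen--Macaulay} if and only if
its face ring is, without using topology or local cohomology.
\end{abstract}

\maketitle

\section{Introduction}
For many torus actions the equivariant cohomology ring is
determined by a labelled graph, which records the fixed points and
the invariant two-spheres joining them. This principle of Goresky,
Kottwitz and MacPherson~\cite{gkm} was turned into a combinatorial
theory by Guillemin and Zara~\cite{gz}. The graphs modelling
actions of an $n$-torus on $2n$-manifolds are the \emph{torus
graphs} of Maeda, Masuda and Panov. The main theorem of their
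paper~\cite[Th.~5.5]{mmp} states that the integral equivariant
cohomology $H^*_T(\G)$ of a torus graph $\G$ is the \emph{face
ring}, in the sense of Stanley~\cite{st91}, of the simplicial
poset $\P(\G)$ of faces of~$\G$.

The original proof begins by checking that the \emph{Thom classes}
of faces lie in $H^*_T(\G)$ and satisfy the relations of the face
ring. That they generate is shown by a double induction, in which
monomials are cancelled at one vertex while the set of zeros of a
class is kept under control. That there are no further relations
rests on two results of~\cite{mp}: the straightening of arbitrary
monomials into monomials supported on chains, and the injectivity
of a restriction map. The account in~\cite[\S7.9]{bp} follows this
plan, and related arguments are used for the generalisations
in~\cite{dks} and~\cite{ams}.

Our proof needs neither the cancellation procedure nor the
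straightening algorithm. At each vertex we use the labels of the
outgoing edges as coordinates, and name each coordinate after the
facet to which its edge is normal. The labels then drop out of the
definition of $H^*_T(\G)$, and the congruences become equalities
between single coefficients. Their solutions have an evident
basis, which is the image of a spanning set of the face ring. This
gives injectivity and surjectivity at once. After recalling torus
graphs in Section~\ref{sgraph}, we carry out the algebraic half of
this argument in Section~\ref{sposet} and the other half in
Section~\ref{sequi} (Theorem~\ref{tmain}). No outside result is
used in these proofs.

Several of the ingredients have appeared before. The link between
face rings and \emph{piecewise polynomials} goes back to
Billera~\cite{bi}; see~\cite{pa} for its role in toric geometry.
Passing from walls to all faces by a connectedness argument is
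familiar from the theory of splines~\cite{br}, and connectedness
of faces is also used in~\cite[Lemma~4.4]{mmp}. The statement of
our Proposition~\ref{pface} is due to L\"u and
Panov~\cite[Lemma~2.5]{lp}, who derive it from the basis of chain
monomials by attaching simplices one by one. The
basis~\eqref{ebasis} is due to Duval~\cite[Prop.~3.1]{du}; see
also~\cite[\S3]{ya}, and~\cite{am} for a recent use of it to
identify a module of vector fields with a face ring. We obtain
both facts together from one short calculation with the defining
relations.

In Section~\ref{scm} we turn to the other principal result
of Maeda, Masuda and Panov~\cite[Th.~6.9]{mmp}: the face ring of a
simplicial poset $\P$ is Cohen--Macaulay if and only if that of
its \emph{barycentric subdivision} $\P'$ is. The `if' part is due
to Stanley~\cite{st91} and uses algebras with straightening laws.
The converse is proved in~\cite{mmp} through a sequence of stellar
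subdivisions, with the help of results of Hochster, Reisner and
Munkres. The equivalence, and even the equality of depths, also
follows from Duval's earlier calculation of local
cohomology~\cite{du}, refined in~\cite{ya}. We deduce both
directions and the equality of depths (Theorem~\ref{tcm}) from an
explicit splitting of the face ring of $\P'$, which comes from
division by a monic polynomial. The splitting is an elementary
counterpart of the decomposition theorem for
fans~\cite{bbfk},~\cite{bl} and of Stanley's formula for local
$h$-vectors~\cite{st92}, and its summands are indexed by the
monomials of Feichtner and Yuzvinsky~\cite{fy}. A different
comparison of the two face rings is studied in~\cite{ar}
and~\cite{bm}.

\section{Torus graphs and their faces}\label{sgraph}
The material of this section is from~\cite{mmp}; it is needed to
state the theorem. Let $T$ be an $n$-dimensional torus, so that
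$H^*(BT)$ is the polynomial ring over $\Z$ on any basis of
$H^2(BT)\cong\Z^n$. Let $\G$ be a finite connected $n$-valent
graph, possibly with multiple edges but with no loops. We write
$V(\G)$ for its vertex set, $E(\G)_p$ for the set of oriented
edges leaving a vertex $p$, and $\bar e$ for the reverse of an
oriented edge~$e$. A \emph{connection} assigns to each edge $e$
from $p$ to $q$ a bijection $\theta_e\colon E(\G)_p\to E(\G)_q$,
with $\theta_e(e)=\bar e$ and $\theta_{\bar e}=\theta_e^{-1}$.

\begin{defi}
A \emph{torus graph} is a graph $\G$ as above with a connection
and a labelling $\alpha$ of oriented edges by elements of
$H^2(BT)$, such that for each vertex $p$ and all $e,e'\in E(\G)_p$:
\begin{itemize}
\item[(a)] $\alpha(\bar e)=\pm\alpha(e)$;
\item[(b)] the labels of the $n$ edges in $E(\G)_p$ form a basis
of $H^2(BT)$;
\item[(c)] $\alpha(\theta_e(e'))\equiv\alpha(e')\bmod\alpha(e)$.
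\end{itemize}
Its \emph{equivariant cohomology} $H^*_T(\G)$ is the graded ring
of maps $f\colon V(\G)\to H^*(BT)$ with $f(p)\equiv
f(q)\bmod\alpha(e)$ for each edge $e$ from $p$ to~$q$.
\end{defi}

In~\cite{mmp} the last congruence is written as an equality in the
ring $H^*(BT_e)=H^*(BT)/(\alpha(e))$, where $T_e=\ker\alpha(e)$.

A \emph{face} of $\G$ is a non-empty connected subgraph $F$ such
that $\theta_e(E(F)_p)=E(F)_q$ for each edge $e$ of $F$ from $p$
to~$q$. It is a regular graph, and its valence is called its
\emph{dimension}. Vertices, edges and $\G$ itself are faces. A
\emph{facet} is a face of dimension $n-1$.

\begin{lemm}[{cf.~\cite[Lemma~4.2]{mmp}}]\label{lface}
For each vertex $p$, the map $F\mapsto E(F)_p$ is an isomorphism
from the poset of faces containing $p$ to the poset of subsets
of~$E(\G)_p$.
\end{lemm}
\begin{proof}
The connection carries an inclusion $E(F)_p\subseteq E(F')_p$
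along any path in $F$, so this inclusion is equivalent to
$F\subseteq F'$. It remains to realise a given subset $J\subseteq
E(\G)_p$. Let $W$ be the subgroup generated by $\alpha(J)$, and
delete from $\G$ the edges whose labels are not in~$W$. If $e$ is
a remaining edge, then by~(c) we have $\alpha(e')\in W$ if and
only if $\alpha(\theta_e(e'))\in W$. Hence the component of $p$ in
the remaining graph is a face. By~(b), its set of edges at $p$
is~$J$.
\end{proof}

Let $\P(\G)$ be the set of faces, ordered by reversed inclusion.
By the lemma, each of its lower intervals $[\G,F]$ is a boolean
lattice, whose atoms are the facets containing~$F$. For a facet
$G\ni p$, denote by $e_p(G)$ the only edge in $E(\G)_p$ that is
not in~$G$. For any face $F\ni p$, the lemma shows that
\begin{equation}\label{enormal}
  e_p\colon\{\text{facets containing }F\}\longrightarrow
  E(\G)_p\setminus E(F)_p\quad\text{is a bijection.}
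\end{equation}

\section{Simplicial posets and piecewise polynomials}\label{sposet}
A \emph{simplicial poset} is a finite poset $\P$ with a least
element $\hz$ in which all intervals $[\hz,\omega]$ are boolean
lattices. Thus $\P(\G)$ is simplicial. Write $I(\sigma)$ for the
set of atoms below $\sigma$, put $\rk\sigma=|I(\sigma)|$, and let
$\sigma\vee\tau$ be the set of minimal common upper bounds of
$\sigma$ and~$\tau$. Working in the boolean lattice
$[\hz,\omega]$, one sees the following.
\begin{itemize}
\item[$(*)$] If $\sigma,\tau\le\omega$, then exactly one
$\eta\in\sigma\vee\tau$ lies below $\omega$, and
$I(\eta)=I(\sigma)\cup I(\tau)$. Also, $\sigma$ and $\tau$ have a
greatest lower bound $\sigma\wedge\tau$, and
$I(\sigma\wedge\tau)=I(\sigma)\cap I(\tau)$.
\end{itemize}

\begin{defi}[\cite{st91}]
Let $\k$ be a commutative ring with unit. The \emph{face ring}
$\k[\P]$ is the commutative $\k$-algebra with generators
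$v_\sigma$ of degree $2\rk\sigma$, for $\sigma\in\P$, and
relations $v_{\hz}=1$ and
\begin{equation}\label{erel}
  v_\sigma v_\tau=v_{\sigma\wedge\tau}\sum_{\eta\in\sigma\vee\tau}v_\eta,
\end{equation}
where the right hand side is zero if $\sigma\vee\tau=\varnothing$.
\end{defi}

Put $\k[\sigma]=\k[x_i\colon i\in I(\sigma)]$ with $\deg x_i=2$,
and $x_\sigma=\prod_{i\in I(\sigma)}x_i$. For $\sigma\le\omega$,
the \emph{restriction} $\k[\omega]\to\k[\sigma]$, $f\mapsto
f|_\sigma$, sets $x_i=0$ for $i\notin I(\sigma)$. A family of
polynomials $f_\omega\in\k[\omega]$ is \emph{compatible} if
$f_\omega|_\sigma=f_\sigma$ whenever $\sigma\le\omega$. The
compatible families $(f_\omega)_{\omega\in\P}$ form the graded
ring $A(\P)$ of \emph{piecewise polynomials} on~$\P$.

The \emph{support} of a monomial is the set of indices of the
variables dividing it. Given $\sigma\in\P$ and a monomial $u$ with
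support exactly $I(\sigma)$, let $\langle\sigma,u\rangle$ be the
family equal to $u$ at all $\omega\ge\sigma$ and to zero
elsewhere.

\begin{lemm}\label{lbasis}
The families $\langle\sigma,u\rangle$ form a $\k$-basis
of~$A(\P)$.
\end{lemm}
\begin{proof}
A monomial $u\in\k[\omega]$ has support $I(\sigma)$ for a unique
$\sigma\le\omega$. Restriction to $\omega'\le\omega$ preserves $u$
if $\sigma\le\omega'$ and kills it otherwise. So a family $f$ is
compatible if and only if, for all such $\omega$, $u$ and
$\sigma$, the coefficient of $u$ in $f_\omega$ equals its
coefficient $c_{\sigma,u}$ in~$f_\sigma$. In other words, the
compatible families are exactly the finite sums $\sum
c_{\sigma,u}\langle\sigma,u\rangle$, and the $c_{\sigma,u}$ are
determined by the family.
\end{proof}

\begin{prop}\label{pface}
The assignment $v_\sigma\mapsto\langle\sigma,x_\sigma\rangle$
defines an isomorphism of graded algebras
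$\varphi\colon\k[\P]\to A(\P)$.
\end{prop}
\begin{proof}
We check~\eqref{erel} at each $\omega\in\P$. Both sides vanish
unless $\sigma,\tau\le\omega$, in which case the relation reads
$x_\sigma x_\tau=x_{\sigma\wedge\tau}x_\eta$ and holds by~$(*)$.
So $\varphi$ is well defined. It takes the monomials
\begin{equation}\label{ebasis}
  v_\sigma\prod_{i\in I(\sigma)}v_i^{a_i},\qquad\sigma\in\P,\quad a_i\ge0,
\end{equation}
to the families $\langle\sigma,\prod x_i^{a_i+1}\rangle$, which
run once through the basis of Lemma~\ref{lbasis}. It is therefore
enough to show that these monomials span $\k[\P]$. Their span is
$M=\sum_\sigma v_\sigma R_\sigma$, where $R_\sigma$ is the
subalgebra generated by the $v_i$ with $i\in I(\sigma)$.

Let $\rho\le\sigma$, let $i\in I(\rho)$, and let $\rho'<\rho$ have
$I(\rho')=I(\rho)\setminus\{i\}$. Then
$v_iv_{\rho'}=\sum_{\eta\in i\vee\rho'}v_\eta$. One of these
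$\eta$ is $\rho$, and by~$(*)$ the others have no common upper
bound with~$\sigma$. Hence $v_\sigma v_\rho=v_\sigma
v_{\rho'}v_i$. Removing the atoms of $\rho$ in turn, we get
\[
  v_\sigma v_\rho=v_\sigma\prod_{i\in I(\rho)}v_i\in v_\sigma R_\sigma
  \qquad\text{for }\rho\le\sigma.
\]
Now let $\sigma$ and $\tau$ be arbitrary. Applying the last
formula to the pairs $\sigma\wedge\tau\le\eta$, we obtain
\[
  v_\tau\cdot v_\sigma R_\sigma
  \subseteq\sum_{\eta\in\sigma\vee\tau}v_\eta v_{\sigma\wedge\tau}R_\sigma
  \subseteq\sum_{\eta\in\sigma\vee\tau}v_\eta R_\eta\subseteq M.
\]
Thus $M$ is an ideal containing $1$, and $M=\k[\P]$.
\end{proof}

\section{Equivariant cohomology and Thom classes}\label{sequi}
The \emph{Thom class} of a face $F$ of a torus graph is the map
$\tau_F\colon V(\G)\to H^*(BT)$ that vanishes outside $F$, and
whose value at $p\in F$ is the product of the labels of the edges
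in $E(\G)_p\setminus E(F)_p$. We do not need to know in advance
that it lies in~$H^*_T(\G)$.

\begin{theo}[{\cite[Th.~5.5]{mmp}}]\label{tmain}
For every torus graph $\G$, the assignment $v_F\mapsto\tau_F$
defines an isomorphism of graded rings $\Z[\P(\G)]\to H^*_T(\G)$.
\end{theo}
\begin{proof}
We use Section~\ref{sposet} with $\P=\P(\G)$ and $\k=\Z$, so that
$\Z[F]$ has one variable $x_G$ for each facet $G\supseteq F$.
By~\eqref{enormal} and~(b), each vertex $p$ gives an isomorphism
\[
  \varepsilon_p\colon\Z[p]\to H^*(BT),\qquad x_G\mapsto\alpha(e_p(G)).
\]
Let $e$ be an edge from $p$ to~$q$. The restriction
$\Z[p]\to\Z[e]$ kills just one variable, the one which
$\varepsilon_p$ sends to~$\alpha(e)$. Hence $\varepsilon_p$
induces an isomorphism $\Z[e]\to H^*(BT)/(\alpha(e))$, and by~(a)
so does~$\varepsilon_q$. These two isomorphisms coincide by~(c),
since $\theta_e(e_p(G))=e_q(G)$ for each facet $G$ containing~$e$.
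Therefore the $\varepsilon_p$ identify $H^*_T(\G)$ with the ring
of collections $f_p\in\Z[p]$, $p\in V(\G)$, such that
\begin{equation}\label{eedge}
  f_p|_e=f_q|_e\quad\text{for each edge $e$ from $p$ to $q$.}
\end{equation}

The components at the vertices of any piecewise polynomial
satisfy~\eqref{eedge}. Conversely, assume~\eqref{eedge} and let
$F$ be a face. The polynomial $f_p|_F$ does not change when $p$
moves along an edge of $F$, and $F$ is connected. So
$f_F:=f_p|_F$ is independent of $p\in F$, and this is the unique
extension of $(f_p)$ to a compatible family. Thus
$H^*_T(\G)\cong A(\P(\G))$, which is $\Z[\P(\G)]$ by
Proposition~\ref{pface}.

The generator $v_F$ corresponds to the map equal to
$\varepsilon_p(x_F)$ at $p\in F$ and to zero elsewhere.
By~\eqref{enormal}, this map is~$\tau_F$.
\end{proof}

\begin{rema}
The connected components of an intersection $G\cap H$ of faces are
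again faces, so they are the minimal upper bounds of $G$ and $H$
in~$\P(\G)$. The theorem therefore presents $H^*_T(\G)$ by the
generators $\tau_F$ and the relations $\tau_\G=1$ and
$\tau_G\tau_H=\tau_K\sum_E\tau_E$. Here $E$ runs over the
components of $G\cap H$, and $K$ is the least face containing $G$
and $H$; the product is zero if $G\cap H=\varnothing$.

The proof also gives the inverse map. The coefficient of
$\tau_F\prod_{G\supseteq F}\tau_G^{a_G}$ in a class $f$, where $G$
runs over facets, is the coefficient of $\prod_{G\supseteq
F}\alpha(e_p(G))^{a_G+1}$ in $f(p)$, for any vertex $p\in F$.
\end{rema}

\begin{exam}\label{etwo}
Let $\G$ have two vertices $p,q$ and two edges $G_1,G_2$, labelled
in both directions by basis elements $t_2$ and $t_1$ respectively.
A pair $(f(p),f(q))$ lies in $H^*_T(\G)$ when each of $1$, $t_1^a$
and $t_2^b$ has the same coefficient in both polynomials. These
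monomials account for the basis elements $1$, $\tau_{G_1}^a$ and
$\tau_{G_2}^b$. The coefficients of $t_1^{a+1}t_2^{b+1}$ at $p$
and $q$ are unrelated, and account for
$\tau_p\tau_{G_1}^a\tau_{G_2}^b$ and
$\tau_q\tau_{G_1}^a\tau_{G_2}^b$.
\end{exam}

\section{Barycentric subdivisions and Cohen--Macaulay posets}\label{scm}
Let $\P$ be any simplicial poset, with atoms $1,\ldots,m$, and put
$S=\k[x_1,\ldots,x_m]$. We regard each $\k[\omega]$ as a quotient
of~$S$. Throughout, $\Q$ denotes a non-empty downward closed
subset of~$\P$. For $\rho\in\Q$, let $A_\rho(\Q)$ be the
$S$-algebra of compatible families indexed by
$\{\omega\in\Q\colon\omega\ge\rho\}$. By Proposition~\ref{pface}
we may identify $A_{\hz}(\P)=A(\P)$ with~$\k[\P]$.

The \emph{barycentric subdivision} $\Q'$ is the simplicial complex
of chains in $\Q\setminus\hz$. Its face ring is
\[
  \k[\Q']=\k[y_\sigma\colon\sigma\in\Q\setminus\hz]\big/
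  (y_\sigma y_\tau\colon\sigma,\tau\text{ incomparable}),\qquad\deg y_\sigma=2.
\]
The poset $\P$ is called \emph{Cohen--Macaulay} over $\k$ if
$\k[\P']$ is a Cohen--Macaulay ring. We make $\k[\Q']$ into an
$S$-algebra by $x_i\mapsto\sum_{\sigma\in\Q,\,\sigma\ge
i}y_\sigma$. For $\Q=[\hz,\omega]$ we denote this algebra by
$B_\omega$; the action of $S$ on it factors through $\k[\omega]$.
For each $\omega\in\Q$, killing the $y_\sigma$ with
$\sigma\not\le\omega$ defines a restriction map of $S$-algebras
$\k[\Q']\to B_\omega$.

The ring $\k[\Q']$ has a $\k$-basis of monomials
\[
  \mu=y_{\sigma_1}^{b_1}\cdots y_{\sigma_r}^{b_r},\qquad
  \hz=\sigma_0<\sigma_1<\dots<\sigma_r\in\Q,\quad b_j>0,\quad r\ge0.
\]
Put $\tp\mu=\sigma_r$. Following~\cite{fy}, we single out the
monomials with $b_j<\rk\sigma_j-\rk\sigma_{j-1}$ for all $j$, and
call them \emph{admissible}. In particular, $1$ is admissible and
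$\tp1=\hz$.

\begin{prop}\label{psplit}
{\rm(i)} For each $\omega\in\P$, the admissible monomials $\mu$
with $\tp\mu\le\omega$ form a basis of $B_\omega$
over~$\k[\omega]$.

{\rm(ii)} For each $\Q$ there is an isomorphism of $S$-modules
\[
  \k[\Q']\cong\bigoplus_{\mu\text{ admissible},\ \tp\mu\in\Q}A_{\tp\mu}(\Q)
\]
which takes each admissible $\mu$ to the unit of its summand.
\end{prop}
\begin{proof}
We first show that (ii) holds for $\Q$ if (i) holds for all
$\omega\in\Q$. A family $g_\omega\in B_\omega$, $\omega\in\Q$, is
compatible with restrictions exactly when each basis monomial has
the same coefficient in all the $g_\omega$ with $\omega$ above its
top. So $\k[\Q']$ is the module of such families. Using~(i), write
$g_\omega=\sum_\mu f^\mu_\omega\,\mu$ with $\mu$ admissible and
$f^\mu_\omega\in\k[\omega]$. Restriction to $\omega'\le\omega$
kills the terms with $\tp\mu\not\le\omega'$ and restricts the
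coefficients of the others. Hence $(g_\omega)$ is compatible if
and only if each family $(f^\mu_\omega)_{\omega\ge\tp\mu}$ is.
This is~(ii).

Now we prove (i) by induction on $\rk\omega$, starting from
$B_{\hz}=\k$. Let $\omega\ne\hz$ and $\Q=[\hz,\omega)$, so that
(ii) holds for~$\Q$. For $\rho<\omega$, restriction induces an
isomorphism
\begin{equation}\label{ebound}
  \k[\omega]\Big/\Bigl(\prod_{i\in I(\omega)\setminus I(\rho)}x_i\Bigr)
  \cong A_\rho(\Q).
\end{equation}
Indeed, given a monomial $u\in\k[\omega]$, let $\sigma$ be the
least element of $[\rho,\omega]$ such that $I(\sigma)$ contains
the support of~$u$. Within $[\rho,\omega)$, the monomial survives
exactly on $[\sigma,\omega)$, and compatibility means that its
coefficient is constant there. This set is empty exactly when the
product in~\eqref{ebound} divides~$u$.

Since $\omega$ is comparable with all elements of $\Q$, we have
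$B_\omega=\k[\Q'][y]$, where $y=y_\omega$. For $i\in I(\omega)$,
the image of $x_i$ in $\k[\Q']$ is the element $x_i-y$ of
$B_\omega$. So adjoining $y$ to the decomposition~(ii) and
using~\eqref{ebound}, we obtain an isomorphism of
$\k[\omega][y]$-modules
\[
  B_\omega\cong\bigoplus_{\mu\text{ admissible},\ \tp\mu<\omega}
  \mu\cdot\k[\omega][y]\Big/
  \Bigl(\prod_{i\in I(\omega)\setminus I(\tp\mu)}(x_i-y)\Bigr).
\]
Up to sign, the product is a monic polynomial in $y$ of degree
$d=\rk\omega-\rk\tp\mu$. Hence the summand of $\mu$ is free over
$\k[\omega]$ with basis $\mu,\mu y,\ldots,\mu y^{d-1}$. Together
these are precisely the admissible monomials with top at
most~$\omega$.
\end{proof}

Taking $\Q=\P$, we see that $\k[\P]$ is the summand of $\k[\P']$
corresponding to $\mu=1$. The next lemma bounds the projective
dimension of the other summands.

\begin{lemm}\label{lpd}
$\pd_SA_\rho(\P)\le\pd_SA(\P)$ for every $\rho\in\P$.
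\end{lemm}
\begin{proof}
Let $S_0=\k[x_i\colon i\notin I(\rho)]\subseteq S$, and let
$L\subseteq A_\rho(\P)$ be the $S_0$-module of families not
involving the variables $x_i$, $i\in I(\rho)$. Restrictions
between elements above $\rho$ never kill these variables, so
expanding in them gives $A_\rho(\P)=S\otimes_{S_0}L$.

Define $L\to A(\P)$ by multiplying a family by $x_\rho$ and
extending it by zero. The result is compatible, because
$x_\rho|_{\omega'}=0$ whenever $\rho,\omega'\le\omega$ and
$\rho\not\le\omega'$. Define $A(\P)\to L$ by keeping the
components with $\omega\ge\rho$ and taking the coefficient of
$x_\rho$ in the expansion above. Both maps are $S_0$-linear and
their composite is the identity of $L$. Hence $L$ is a direct
summand of $A(\P)$ over~$S_0$. Since $S$ is free over $S_0$, both
extension and restriction of scalars preserve projective
resolutions. Thus
\[
  \pd_SA_\rho(\P)\le\pd_{S_0}L\le\pd_{S_0}A(\P)\le\pd_SA(\P).\qedhere
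\]
\end{proof}

To finish we use two facts of general commutative algebra. First,
let $\k$ be a field and $R$ a graded $S$-algebra with $R^0=\k$
which is finitely generated as an $S$-module. Then $R$ has depth
$m-\pd_SR$ by the Auslander--Buchsbaum formula, and it is
Cohen--Macaulay if and only if this number equals its Krull
dimension (see~\cite[Th.~1.3.3, \S1.5, \S2.1]{bh}). Second, let
$\k$ be Noetherian and $R\ne0$ a finitely generated $\k$-algebra
which is free as a $\k$-module. Then $R$ is Cohen--Macaulay if and
only if $\k$ is Cohen--Macaulay and so is $R\otimes_\k\kappa$ for
the residue field $\kappa$ of each prime of $\k$
(apply~\cite[Th.~2.1.7]{bh} at each prime of~$R$).

\begin{theo}[{\cite{du}, \cite[Th.~6.9]{mmp}}]\label{tcm}
Let $\k$ be a Noetherian ring. A simplicial poset $\P$ is
Cohen--Macaulay over $\k$ if and only if $\k[\P]$ is a
Cohen--Macaulay ring. If $\k$ is a field, then $\k[\P]$ and
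$\k[\P']$ have the same depth.
\end{theo}
\begin{proof}
Suppose that $\k$ is a field. Each $A_\rho(\P)$ is a submodule of
$\bigoplus_\omega\k[\omega]$, so it is finitely generated
over~$S$. By Proposition~\ref{psplit}, $\k[\P']$ is a finite
direct sum of such modules, one of which is $\k[\P]$.
Lemma~\ref{lpd} gives $\pd_S\k[\P']=\pd_S\k[\P]$, so the two rings
have equal depth. They also have the same annihilator in $S$,
since every $A_\rho(\P)$ is a module over $A(\P)$. So they have
equal Krull dimension, which proves the theorem over a field.

For general $\k$, both rings are free $\k$-modules (for $\k[\P]$,
by Lemma~\ref{lbasis} and Proposition~\ref{pface}), and their
definitions commute with change of coefficients. The second fact
above reduces the statement to the case of a field.
\end{proof}

\begin{exam}
For the graph of Example~\ref{etwo}, the poset $\P=\P(\G)$
describes two segments $p$ and $q$ with common endpoints, and
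$\P'$ is the boundary of a square. The admissible monomials are
$1$, $y_p$ and $y_q$, and Proposition~\ref{psplit} reads
$\k[\P']\cong\k[\P]\oplus Sy_p\oplus Sy_q$, where
$S=\k[x_1,x_2]$.
\end{exam}

\end{document}
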